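\documentclass[12pt,reqno]{amsart}
\usepackage[left=2.3cm,top=3cm,right=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Scaling scenery and intervals in distance sets}
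\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{CP-chain, distance set conjecture, Mattila--Sj\"olin theorem, toral endomorphism, slices, fractal uncertainty principle.}
\subjclass[2020]{28A80, 37C45, 42B10}

\begin{abstract}
We prove that if a measure on $\R^d$ generates an ergodic CP-chain and has dimension greater than $1$, then the distance set of its support contains an interval. The threshold $1$ is sharp and does not depend on $d$. For general sets, intervals are known above the Mattila--Sj\"olin threshold $(d+1)/2$, and even positive length can fail below $d/2$. We also prove that every closed $(\times m,\times n)$ invariant set of dimension greater than $1$ has an interval in its distance set. The proofs combine a uniform slicing theorem for CP-chains with a fractal uncertainty principle applied inside the slices.
\end{abstract}

\maketitle

\section{Introduction and main results}

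Magnifying a measure around a typical point produces a sequence of new measures, called its \emph{scenery}, and much of the geometry of the measure can be read from the statistics of this sequence. Furstenberg's \emph{CP-chains} \cite{Fur} describe these statistics, and Hochman and Shmerkin \cite{HS} used them to bound the dimensions of projections and smooth images. The conclusions of this theory usually concern dimension, and there is a reason for that. An average over scales cannot see what happens on a set of scales of density zero, and such a set of scales is enough to destroy absolute continuity or to open gaps everywhere in a projection.

Ferguson, Fraser and Sahlsten \cite{FFS} applied CP-chains to the dimension of distance sets. They pointed out that statements about Lebesgue measure would need an absolute continuity counterpart of the Hochman--Shmerkin theory, and they suggested that the method should reach general $(\times m,\times n)$ invariant sets. In this paper we provide both extensions for distance sets. The curvature of the distance function gives a power saving, which outweighs all the errors that the scenery fails to control. The result is a H\"older continuous density, and hence an interval of distances.

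Throughout, $\dim$ is the Hausdorff dimension of a set or the lower Hausdorff dimension of a measure, $\dim\mu=\inf\{\dim A:\mu(A)>0\}$. Unless they arise as restrictions, measures are compactly supported Borel probability measures.

\subsection{Distance sets and scaling scenery}
The \emph{distance set} of $K\subset\R^d$ is
\[
D(K)=\{|x-y|:x,y\in K\}.
\]
The strong form of Falconer's conjecture \cite{Fal} reads as follows; see \cite[Chapter 4]{Mat}.

\begin{conj}\label{conj}
If $d\geq2$ and $K\subset\R^d$ is compact with $\dim K>d/2$, then $D(K)$ has positive Lebesgue measure, and even contains an interval.
\end{conj}

The assertion about Lebesgue measure was recently proved by OpenAI \cite{OAI}. Burstein, Iosevich and Yavicoli \cite{BIY} showed further that $D(K)$ carries a measure with a density in $L^p$ for some $p>1$. The assertion about intervals is open. The general result here is the theorem of Mattila and Sj\"olin \cite{MS}, which gives an interval when $\dim K>(d+1)/2$. Below this value intervals are known in special situations, such as certain products of Cantor sets \cite{ST}. The difficulty is that one must control \emph{every} distance in a range, whereas the proof of positive measure averages over the distance.

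For measures with ergodic scenery, the following was shown in \cite{FFS}, building on Orponen's work \cite{Orp} on self-similar sets.

\begin{thm}[Theorem 1.7 of \cite{FFS}]\label{thm:ffs}
If a measure $\mu$ on $\R^2$ generates an ergodic CP-chain and $\spt\mu$ has positive length, then $\dim D(\spt\mu)\geq\min\{1,\dim\mu\}$.
\end{thm}

Our main result replaces full dimension by an interval, and it holds in every ambient dimension.

\begin{thm}\label{thm:main}
Let $d\geq2$ and let $\mu$ be a measure on $\R^d$ which generates an ergodic CP-chain.
\begin{itemize}
\item[(1)] If $\dim\mu>1$, then $D(\spt\mu)$ contains an interval. More precisely, there are disjoint compact sets $F_1,F_2\subset\spt\mu$ of positive measure such that the image of $\mu|_{F_1}\times\mu|_{F_2}$ under $(x,y)\mapsto|x-y|$ has a H\"older continuous density.
\item[(2)] In all cases, $\dim D(\spt\mu)\geq\min\{1,\dim\mu\}$.
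\end{itemize}
\end{thm}

In the plane, (1) is the full Conjecture \ref{conj} for the supports of these measures. For $d\geq3$ it says more than the conjecture predicts. It is false for general measures, since Falconer's lattice examples \cite{Fal} have null distance sets and any dimension below $d/2$.

The strict inequality in (1) is needed. On $[0,1]\times\{0\}^{d-1}$, let the binary digits be independent and fair, except that the digits in positions $j^2,j^2+1,j^2+2$ are zero for every $j\geq1$. This measure has dimension $1$ and generates the same CP-chain as length on the segment. Its distance set is nowhere dense, as it lies in $2^{-k}(\Z+[-\frac18,\frac18])$ whenever $k=j^2-1$.

Part (2) is a by-product of the proof. It removes the length assumption from Theorem \ref{thm:ffs}; in the plane this also follows from the work of Shmerkin and Wang \cite{SW}. Many measures of dynamical origin are known to generate ergodic CP-chains; see \cite{Fur,Hoc,HS,FFS,Alm,FP}.

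\subsection{General $(\times m,\times n)$ invariant sets}
For integers $m,n\geq2$ let
\[
T_{m,n}(x,y)=(mx\bmod1,\ ny\bmod1),
\]
and identify the torus with $[0,1)^2$. Ergodic CP-chains were constructed for the Bernoulli measures of this map in \cite{FFS} and for Gibbs measures in \cite{Alm}. Our method needs less than a CP-chain, and it applies to all invariant sets.

\begin{thm}\label{thm:mn}
Let $K$ be a closed subset of the torus with $T_{m,n}K\subset K$ and $\dim K>1$. Then $D(K)$ contains an interval.
\end{thm}

There is no arithmetic condition on $m$ and $n$, and no mixing assumption. In particular the theorem covers every Bedford--McMullen carpet of dimension greater than $1$.

\subsection{Projections and slices}
Write
\[
S(K)=\overline{\Big\{\frac{x-y}{|x-y|}:x,y\in K,\ x\neq y\Big\}}\subset S^{d-1}
\]
for the closed set of directions spanned by $K$. We need one direction in $S(\spt\mu)$ in which the projections of the scenery do not lose dimension. For planar sets of dimension greater than $1$ this is easy, since $S(K)=S^1$. In general $S(K)$ can be a null set, and Marstrand's theorem gives no information. The next result fills this gap.

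\begin{thm}\label{thm:proj}
Suppose that $\mu$ generates an ergodic CP-chain $Q$ and $\dim\mu>0$. Then for every $\theta$ in a dense $G_\delta$ subset of $S(\spt\mu)$, the projection of a $Q$-typical measure to the line $\R\theta$ has dimension $\min\{1,\dim\mu\}$.
\end{thm}

Let $s=\dim\mu>1$ and let $\theta$ be such a direction. We show that, after discarding a small part of $\mu$, every hypersurface nearly orthogonal to $\theta$ meets the remaining set in dimension at most $s-1+\eta$, where $\eta$ is arbitrarily small. This is a bound of the type appearing in Furstenberg's intersection conjecture \cite{Shm,Wu19}. It shows that the distance measure has density at most $r^{-O(\eta)}$ at scale $r$, but it gives no lower bound.

The cancellation comes from the mixed term $x\cdot y$ in $|x-y|^2$. On two opposite slices this term is the phase of a Fourier transform between two fractal sets, and a fractal uncertainty principle gains a factor $r^c$. The essential point is that $c$ can be fixed \emph{before} $\eta$.

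Our uncertainty principle is proved by Dolgopyat's method. This follows Dyatlov and Jin \cite{DJ} and, for the role of non-orthogonality in higher dimensions, Backus, Leng and Tao \cite{BLT}. Their theorems assume regularity at every scale, which our slices lack, so we give a complete proof of the version we need. The thin plates into which we cut the measure are familiar from the train track example of Katz and Tao \cite{KT}. In the plane, Theorem \ref{thm:proj} is close to Wu's theorem \cite{Wu25} that an ergodic dyadic CP-chain has only countably many exceptional directions. His proof uses Hochman's inverse theorem; as here, the mechanism is that perturbing an exceptional direction increases the dimension.

\section{Magnification dynamics}

\subsection{CP-chains}
We use the definitions of \cite[Section 7]{HS} and \cite[Section 2]{FFS}, and recall the features that we need.

Let $0<\rho<1$. A \emph{$\rho$-regular filtration} is a refining sequence $(\cR_k)_{k\geq0}$ of Borel partitions of a bounded subset of $\R^d$ such that, for some $C_0$, each cell $R\in\cR_k$ has diameter at most $C_0\rho^k$ and contains a ball of radius $\rho^k/C_0$. The cell containing $x$ is $\cR_k(x)$. For a box $R$, let $T_R$ be the homothety that takes $R$ to a box of volume one with minimal corner at the origin, and let $\mu^R=T_R(\mu|_R)/\mu(R)$.

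A \emph{CP-chain} $Q$ is a stationary Markov chain whose states are measures on boxes. In one step the box is subdivided by a fixed $\rho$-regular partition rule, a cell $R$ is chosen with probability $\nu(R)$, and the current measure $\nu$ is replaced by $\nu^R$. We write $\tilde Q$ for the stationary distribution of the measure. If $\mu$ \emph{generates} $Q$, then for the $\rho$-regular filtration given by the partition rule,
\begin{equation}\label{eq:gen}
\frac1M\sum_{k=0}^{M-1}\delta_{\mu^{\cR_k(x)}}\to\tilde Q\quad\text{weakly, for $\mu$ almost every $x$.}
\end{equation}
The definition in \cite{HS,FFS} also asks for convergence along arithmetic progressions, which we will not use directly.

\subsection{Dimensions and projections of CP-chains}
For a linear subspace $V\subset\R^d$, let $\pi_V$ be the orthogonal projection onto $V$. Let $H_r(\nu)$ be the Shannon entropy of $\nu$ for a grid of mesh $r$. The following collects Proposition 7.7, Lemma 7.9 and Theorem 8.2 of \cite{HS}; see also \cite[Section 2]{FFS}.

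\begin{prop}\label{prop:HS}
Let $Q$ be an ergodic CP-chain.
\begin{itemize}
\item[(1)] $\tilde Q$ almost every measure generates $Q$. All measures generating $Q$ are exact dimensional, with the same dimension $s$.
\item[(2)] The limit $E(V)=\lim_{q\to\infty}\int H_{\rho^q}(\pi_V\nu)\,d\tilde Q(\nu)/\log\rho^{-q}$ exists, and $E$ is lower semicontinuous on each Grassmannian.
\item[(3)] For each fixed $V$ we have $\dim\pi_V\nu=E(V)$ for $\tilde Q$ almost every $\nu$.
\end{itemize}
\end{prop}

Note that $E$ is monotone, $E(\{0\})=0$ and $E(\R^d)=s$. For a unit vector $e$ write
\[
\cU_e=\{u\in S^{d-1}:|u\cdot e|\geq d^{-1/2}\}.
\]
Every orthonormal basis contains a vector of $\cU_e$.

\begin{lemma}\label{lem:gap}
Let $\theta\in S^{d-1}$ and suppose that $\kappa=E(\R\theta)<s$. Then there are a unit vector $e\perp\theta$ and $0<\gamma\leq\min\{1,s-\kappa\}$ such that
\[
E(\R\theta+\R u)\geq\kappa+\gamma\quad\text{and}\quad E(\R u)\geq\gamma\qquad\text{for all }u\in\cU_e.
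\]
\end{lemma}

\begin{proof}
The pair $(\pi_Vx,\pi_Wx)$ determines $\pi_{V+W}x$ linearly, and each member of the pair determines $\pi_{V\cap W}x$. Submodularity of Shannon entropy therefore gives
\begin{equation}\label{eq:submod}
E(V+W)+E(V\cap W)\leq E(V)+E(W).
\end{equation}
So the subspaces that contain $\theta$ and have $E=\kappa$ are closed under sums. Let $W$ be the largest one. It is proper because $\kappa<s$; take $e\perp W$. If $u\in\cU_e$, then $u\notin W$, and hence $E(\R\theta+\R u)>\kappa$. These planes form a compact family, so lower semicontinuity gives a uniform gap $\gamma$. The second inequality follows from the first and \eqref{eq:submod}.
\end{proof}

\section{Uniform bounds for slices}

\subsection{Thin measures}
Let $\cN(A,r)$ be the least number of balls of radius $r$ needed to cover $A$. We call $A$ a \emph{$(V,\delta,r)$-slice} if
\[
|\pi_V(x-x')|\leq\delta|x-x'|+r\qquad\text{for all }x,x'\in A.
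\]
The model example is a neighbourhood of a graph of small slope over $V^\perp$. When $V=\{0\}$, every set is a slice. The next definition says that slices have dimension at most $t$, apart from a small set $Z_x$ of bad logarithmic scales at each point.

\begin{defn}\label{def:thin}
Let $\cV$ be a family of subspaces and $t\geq0$. A measure $\mu$ is \emph{$(\cV,t)$-thin} if for every $\eta>0$ there are $\delta,C>0$ and a Borel set $Z\subset\R^d\times[0,\infty)$ whose sections $Z_x$ satisfy the following.
\begin{itemize}
\item[(T1)] $\limsup_{v\to\infty}|Z_x\cap[0,v]|/v\leq\eta$ for $\mu$ almost every $x$, where $|\cdot|$ is Lebesgue measure.
\item[(T2)] Let $V\in\cV$, $0\leq v'\leq v$ and $z\geq0$. If $A$ is a $(V,\delta,e^{-v})$-slice of diameter at most $e^{-v'}$, and $|Z_x\cap[v',v]|\leq z$ for all $x\in A$, then
\[
\cN(A,e^{-v})\leq Ce^{(t+\eta)(v-v')+dz}.
\]
\end{itemize}
If $\cV=\{V\}$, we say that $\mu$ is $(V,t)$-thin.
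\end{defn}

Multiplying the thickness or the diameter of $A$ by a constant $M\geq1$ changes $C$ by a factor depending only on $M$ and $d$. Indeed, one can split $A$ into boundedly many parts and replace $v$ by $\max\{v',v-\log M\}$. We use this without comment.

We say that $\mu$ is \emph{exhausted} by sets with some property if there are compact subsets of $\spt\mu$ with that property and with measure arbitrarily close to $1$.

\begin{lemma}\label{lem:pieces}
Let $\mu$ be $(\cV,t)$-thin and $\eta>0$. There is $\delta>0$ such that $\mu$ is exhausted by sets $F$ with the following property. If $V\in\cV$, $0<r\leq\min\{1,r'\}$, and $A\subset F$ is a $(V,\delta,r)$-slice of diameter at most $r'$, then
\[
\cN(A,r)\leq C_F\,r^{-\eta}(r'/r)^t.
\]
\end{lemma}

\begin{proof}
Use Definition \ref{def:thin} with $\eta'=\eta/(2d+1)$. The function $\sup_v(|Z_x\cap[0,v]|-2\eta'v)$ is finite almost everywhere, so it is bounded on compact sets of measure close to $1$. On these sets apply (T2) with $v=\log(1/r)$ and $z=2\eta'v+O_F(1)$.
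\end{proof}

Thinness can be checked on blocks of scales of one fixed length.

\begin{lemma}\label{lem:local}
Let $(\cR_k)$ be a $\rho$-regular filtration of a set of full $\mu$ measure. Suppose that for every $\eta>0$ there are arbitrarily large $L$ for which one can choose sets $G(R)\subset R$, for $R\in\cR_k$ and $k\geq0$, as follows.
\begin{itemize}
\item[(i)] If $V\in\cV$, $A\subset G(R)$ and $\diam\pi_VA\leq\rho^{k+L}$, then $\cN(A,\rho^{k+L})\leq\rho^{-(t+\eta)L}$.
\item[(ii)] Call $k$ bad for $x$ if $\cR_{k+L}(x)\cap G(\cR_k(x))=\emptyset$. For $\mu$ almost every $x$, the bad indices have upper density at most $\eta$.
\end{itemize}
Then $\mu$ is $(\cV,t)$-thin.
\end{lemma}

\begin{proof}
Put $\chi=\log(1/\rho)$ and $\delta=\rho^L$. Let $Z_x$ be the union of the intervals $[k\chi,(k+1)\chi)$ over the bad indices $k$. Outside the partitioned set put $Z_x=[0,\infty)$; for such points (T2) is trivial, so we ignore them.

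Let $A$ be as in (T2). Put $k_0=\lceil v'/\chi\rceil$, $k_1=\lfloor v/\chi\rfloor$ and $p=\lfloor(k_1-k_0)/L\rfloor-1$. We may assume $p\geq1$, since otherwise $\cN(A,e^{-v})=O_L(1)$. Each $x\in A$ has at most $z/\chi$ bad indices in $[k_0,k_1)$. Hence there is $0\leq o<L$ such that at most $z/(\chi L)$ of the indices $k_0+o+jL$, $0\leq j<p$, are bad. Split $A$ into at most $L2^p$ parts according to $o$ and to which of these indices are bad, and consider one part $A'$.

The set $A'$ meets $O_L(1)$ cells of $\cR_{k_0+o}$. Let $k$ be one of the indices above and $R\in\cR_k$. The slice condition gives $\diam\pi_V(A'\cap R)\leq(C_0+1)\rho^{k+L}$. If $k$ is not bad, every cell of $\cR_{k+L}$ meeting $A'\cap R$ also meets $G(R)$, so by (i) there are at most $C_1\rho^{-(t+\eta)L}$ such cells. If $k$ is bad, there are at most $C_1\rho^{-dL}$. Here $C_1$ depends only on $C_0$ and $d$. Multiplying these bounds,
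\[
\cN(A,e^{-v})\leq O_L(1)\,(2C_1)^p\rho^{-(t+\eta)Lp}e^{dz}\leq O_L(1)\,e^{(t+2\eta)(v-v')+dz},
\]
provided $L$ is so large that $2C_1\leq\rho^{-\eta L}$.
\end{proof}

\subsection{A slicing theorem for CP-chains}

\begin{prop}\label{prop:slice}
Suppose that $\mu$ generates an ergodic CP-chain $Q$ of dimension $s$, and let $\cV$ be a compact subset of a Grassmannian. Then $\mu$ is $(\cV,\,s-\min_{\cV}E)$-thin.
\end{prop}

\begin{proof}
\emph{Step 1: transfer from the scenery.} Suppose that for $\tilde Q$ almost every $\nu$ and every $\eta>0$, the measure $\nu$ is exhausted by sets $F$ such that
\begin{equation}\label{eq:transfer}
\cN(A,r)\leq C_Fr^{-t-\eta}\quad\text{whenever }A\subset F,\ V\in\cV,\ \diam\pi_VA\leq r\leq1.
\end{equation}
We claim that every $\mu$ generating $Q$ is then $(\cV,t)$-thin.

Fix $0<\eta<1$. Let $\cO_r$ be the set of measures giving mass greater than $1-\eta$ to some open set $G$ such that $\cN(A,r)\leq r^{-t-2\eta}$ for all $A\subset G$ and $V\in\cV$ with $\diam\pi_VA\leq r$. The set $\cO_r$ is weakly open. Taking $G$ to be the open $r$-neighbourhood of $F$, we see that almost every $\nu$ lies in $\cO_r$ for all small $r$. So $\tilde Q(\cO_r)>1-\eta$ when $r=\rho^L$ and $L$ is large.

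If $\mu^R\in\cO_r$, with corresponding open set $G$, put $G(R)=R\cap T_R^{-1}G$. Otherwise put $G(R)=\emptyset$. For large $L$, condition (i) of Lemma \ref{lem:local} holds with $3\eta$ in place of $\eta$. Let $X_k$ be the indicator that $k$ is not bad. It is $\cR_{k+L}$-measurable, and
\[
\E_\mu(X_k\mid\cR_k)(x)\geq(1-\eta)\,1_{\cO_r}(\mu^{\cR_k(x)}).
\]
Along each residue class modulo $L$, the variables $X_k-\E_\mu(X_k\mid\cR_k)$ are bounded martingale differences, so their averages tend to zero almost surely. Since $\cO_r$ is open, \eqref{eq:gen} gives $\liminf\frac1M\sum_{k<M}X_k\geq(1-\eta)^2$ almost surely. This is condition (ii) with $2\eta$, and the claim follows.

\emph{Step 2: one subspace.} Let $\cV=\{V\}$. By Proposition \ref{prop:HS}, almost every $\nu$ is exhausted by sets $F$ on which, for all $r\leq r_F$,
\[
\nu(B(y,r/2))\geq r^{s+\eta/2}\quad\text{and}\quad\pi_V\nu(B(\pi_Vy,2r))\leq r^{E(V)-\eta/2}.
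\]
Comparing masses, an $r$-separated set $A\subset F$ with $\diam\pi_VA\leq r$ has at most $r^{E(V)-s-\eta}$ points. By Step 1, every measure generating $Q$ is $(V,s-E(V))$-thin. This holds for \emph{every} $V$.

\emph{Step 3: compact families.} Let $t=s-\min_\cV E$, let $\nu$ generate $Q$, and fix $\eta>0$. For each $V\in\cV$, Step 2 and Lemma \ref{lem:pieces} give a number $\delta_V$ and an exhausting family of sets. If $\|\pi_{V'}-\pi_V\|<\delta_V$ and $\diam\pi_{V'}A\leq r$, then $A$ is a $(V,\delta_V,r)$-slice. Finitely many of these neighbourhoods cover $\cV$. Intersecting the corresponding sets gives \eqref{eq:transfer}, and Step 1 finishes the proof.
\end{proof}

\section{A fractal uncertainty principle}\label{sec:fup}

\begin{notation}\label{not:b}
Fix a unit vector $e$ and $0<\gamma\leq1$. Put $\sigma=\gamma/(200(d+5))$, and let $b\geq\max\{2d,4^{1/\sigma}\}$ be an integer. Let $\cD_j$ be the half-open $b$-adic cubes of side $b^{-j}$. A cube $I$ has side $|I|$ and minimal corner $x_I$. A \emph{slab for $I$} is a set $\{x:|u\cdot x-p|\leq|I|/b\}$ with $u\in\cU_e$ and $p\in\R$.
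\end{notation}

\begin{defn}\label{def:adm}
Let $t\geq\gamma$. A set $A\subset b^{-N}\Z^d\cap[0,1)^d$ is \emph{$t$-admissible} if some children of each $I\in\cD_j$, $0\leq j<N$, can be declared \emph{regular} in such a way that:
\begin{itemize}
\item[(1)] $I$ has at most $b^{t+\sigma}$ regular children, and each slab for $I$ meets at most $b^{t-\gamma+\sigma}$ of them;
\item[(2)] each point of $A$ lies in at most $\sigma N$ irregular cubes of generations $1,\dots,N$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:fup}
There are $c,C>0$, depending only on $d$, $\gamma$ and $b$, with the following property. For $i=1,2$ let $A_i$ be $t_i$-admissible with $\#A_i\leq b^{(t_i+c)N}$, and let $b^N\leq|\xi|\leq2b^{N+3}$. Then
\[
\big\|(e^{i\xi x\cdot y})_{x\in A_1,\,y\in A_2}\big\|_{\ell^2\to\ell^2}\leq Cb^{(\frac{t_1+t_2}2-c)N}.
\]
\end{prop}

The gain $c$ is much smaller than the error $\sigma$ allowed in Definition \ref{def:adm}. This is why the cardinality bound is a separate hypothesis.

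\begin{proof}
We will take $c\leq\sigma$, and we may assume $N\geq500$. Let $\alpha$ and $\beta$ be the uniform probability measures on $A_1$ and $A_2$. We only consider cubes of positive measure, and write $\alpha_I$, $\beta_J$ for the conditional measures. Call $I$ \emph{flat} if some slab for $I$ has $\alpha_I$ measure at least $1-1/b$, and fix one such slab. Define flat cubes for $\beta$ in the same way.

\emph{Step 1: few points lie in many flat cubes.} Follow a point of $A_1$ through its $N$ steps down the tree. Call a step out of a flat cube \emph{inner} if the child meets the chosen slab, and \emph{outer} otherwise. By specifying which steps are inner and which are irregular, we see that the number of points with at least $N/200$ inner steps is at most
\[
4^Nb^{(t_1+\sigma)N-\gamma N/200+d\sigma N}\leq b^{(t_1-3\sigma)N}.
\]
Given the previous steps, a step is outer with $\alpha$ probability at most $1/b$. So the number of points with at least $N/200$ outer steps is at most
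\[
2^Nb^{-N/200}\#A_1\leq b^{(t_1-3\sigma)N}.
\]
The rows of the matrix indexed by these two kinds of points have Hilbert--Schmidt norm at most $2b^{(\frac{t_1+t_2}2-\sigma)N}$. The same holds for the corresponding columns. We discard these rows and columns, but keep the measures $\alpha$ and $\beta$.

Put $N^*=N+4$. Each remaining point lies in at most $N/50$ flat cubes of generations $0,\dots,N^*$.

\emph{Step 2: a gain at one pair of scales.} Let $I\in\cD_i$ and $J\in\cD_k$ with $i+k=N^*$, so that $b^{-4}\leq|\xi||I||J|\leq1/d$. Let $T_{I,J}:L^2(\beta_J)\to L^2(\alpha_I)$ have kernel $e^{i\xi(x-x_I)\cdot(y-x_J)}$. Clearly $\|T_{I,J}\|\leq1$.

Suppose that neither cube is flat. Take independent $x,x'\sim\alpha_I$ and $y,y'\sim\beta_J$, and put
\[
M_I=|I|^{-2}\,\E(x-x')(x-x')^{\mathsf T},\qquad M_J=|J|^{-2}\,\E(y-y')(y-y')^{\mathsf T}.
\]
For $u\in\cU_e$ we have $|u\cdot(x-x')|>|I|/b$ with probability at least $1/b$. Thus $u\cdot M_Iu\geq b^{-3}$, and likewise for $M_J$. An orthonormal eigenbasis of $M_I$ contains a vector of $\cU_e$, so $\tr(M_IM_J)\geq b^{-6}$. Since $\cos\tau\leq1-\tau^2/3$ for $|\tau|\leq1$,
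\[
\|T_{I,J}\|^4\leq\tr\big((T_{I,J}^*T_{I,J})^2\big)=\E\cos\big(\xi(x-x')\cdot(y-y')\big)\leq1-b^{-14}/3.
\]
Hence $\|T_{I,J}\|\leq e^{-c_1}$ for some $c_1=c_1(b)>0$.

\emph{Step 3: the recursion.} Let $L$ be a large integer and $\epsilon=b^{-L/2}$. For $g\in L^2(\beta)$ and $z\in\mathbb C^d$ put
\[
F_J(z)=\int e^{i\xi z\cdot(y-x_J)}g(y)\,d\beta_J(y),\qquad U(I,J)=\sup_{|z-x_I|\leq|I|/\epsilon}|F_J(z)|.
\]
Let the generations of $I$ and $J$ add up to $N^*$, and let $I'\subset I$ and $J'\subset J$ range over the descendants $L$ generations below. Then
\[
F_J(z)=\sum_{J'}\beta_J(J')\,e^{i\xi z\cdot(x_{J'}-x_J)}F_{J'}(z).
\]
Suppose that $|z-x_{I'}|\leq|I'|/\epsilon=\epsilon|I|$. Then $|z-x_I|=O(|I|)$, so Cauchy's estimate gives $F_{J'}(z)=F_{J'}(x_I)+O(\epsilon)U(I,J')$. Moreover, for all $x\in I'$ and $y\in J'$,
\[
\xi z\cdot(x_{J'}-x_J)=\xi x_I\cdot(x_{J'}-x_J)+\xi(x-x_I)\cdot(y-x_J)+O(\epsilon).
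\]
The implied constants depend only on $d$. Let $G$ be the function equal to $e^{i\xi x_I\cdot(x_{J'}-x_J)}F_{J'}(x_I)$ on $J'$. It does not depend on $I'$, and $|G|\leq U(I,J')$ on $J'$. We have shown that
\[
U(I',J)\leq|T_{I,J}G(x)|+O(\epsilon)\sum_{J'}\beta_J(J')U(I,J')\qquad\text{for all }x\in I'.
\]
Take norms in $L^2(\alpha_I)$ and square. The resulting factor is $(\|T_{I,J}\|+O(\epsilon))^2$. Fix $L=L(b,d)$ so large that this is always at most $e^{c_1}$, and at most $e^{-c_1}$ when neither cube is flat. Writing $w=e^{2c_1}$ on flat cubes and $w=1$ on the others, we get
\begin{equation}\label{eq:rec}
\sum_{I'}\alpha_I(I')U(I',J)^2\leq e^{-c_1}w(I)w(J)\sum_{J'}\beta_J(J')U(I,J')^2.
\end{equation}

\emph{Step 4: iteration.} Call a residue modulo $L$ \emph{good} for a point if the point lies in at most $N/(10L)$ flat cubes whose generations are in $[0,N^*]$ and have this residue. By Step 1, each remaining point has at least $4L/5$ good residues. Partition the remaining points of each $A_i$ into at most $2^L$ classes according to the set of good residues. Fix classes $A_1'$ and $A_2'$, and let $g$ be supported on $A_2'$. There is $0\leq o<L$ such that $o$ is good for $A_1'$ and $N^*-o$ is good for $A_2'$.

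Put $i_j=o+jL$, $k_j=N^*-i_j$ and $p=\lfloor(N^*-o)/L\rfloor$. Writing $I^{(i)}$ for the ancestor of $I$ of generation $i$, define for $0\leq j\leq p+1$
\[
\Psi_j=\sum_{I\in\cD_{i_j}}\ \sum_{J\in\cD_{k_j+L}}\alpha(I)\beta(J)U(I,J)^2\prod_{l=0}^{j-1}w(I^{(i_l)})^{-1}\prod_{l=j}^{p}w(J^{(k_l)}).
\]
Inequality \eqref{eq:rec} gives $\Psi_{j+1}\leq e^{-c_1}\Psi_j$.

In $\Psi_0$ we have $U(I,J)\leq C\int|g|\,d\beta_J$, because the imaginary part of the phase is $O(\epsilon)$. Only cubes $J$ meeting $A_2'$ contribute, so $\Psi_0\leq Ce^{c_1N/(5L)}\|g\|^2_{L^2(\beta)}$. At the other end, the Cauchy--Schwarz inequality gives
\[
\int_{A_1'}\Big|\int e^{i\xi x\cdot y}g(y)\,d\beta(y)\Big|^2d\alpha(x)\leq e^{c_1N/(5L)}\Psi_{p+1}\leq Ce^{-3c_1N/(5L)}\|g\|_{L^2(\beta)}^2.
\]
Passing from $\alpha,\beta$ to counting measures multiplies the operator norm by $(\#A_1\#A_2)^{1/2}$. Sum over the at most $4^L$ pairs of classes, and choose $c\leq\sigma$ with $b^{2c}\leq e^{3c_1/(10L)}$. The proposition follows.
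\end{proof}

\section{Proof of the main result}

The proof has three steps.
\begin{itemize}
\item[(1)] We cut a thin measure into plates of diameter about $h$ and thickness $h^2$. Proposition \ref{prop:fup} then bounds the interaction of two plates at frequency $h^{-3}$.
\item[(2)] Summing over pairs of plates, we obtain a criterion for a distance set to contain an interval. The criterion does not mention CP-chains.
\item[(3)] The same estimate, applied to linear projections, proves Theorem \ref{thm:proj}. This supplies the direction needed in the criterion.
\end{itemize}

\subsection{Plates}
Fix orthogonal unit vectors $\theta,e$ and $0<\gamma\leq1$, and keep Notation \ref{not:b}. Let $V_0$ be either $\{0\}$ or $\R\theta$.

\begin{defn}
Let $t\geq\gamma$. A measure is \emph{$(V_0,t)$-spread} if it is both $(V_0,t)$-thin and $(\{V_0+\R u:u\in\cU_e\},\,t-\gamma)$-thin.
\end{defn}

From now on $h=b^{-N}$. Given $\delta>0$, a \emph{plate} of a set $F$ is a Borel $(V_0,\delta,h^2)$-slice $P\subset F\cap I$, where $I\in\cD_N$. We associate with it the set
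\[
A(P)=\{(x_J-x_I)/h:J\in\cD_{2N},\ J\cap P\neq\emptyset\}\subset b^{-N}\Z^d\cap[0,1)^d.
\]
If $\omega$ is a unit vector with $|\omega-\theta|\leq\delta$, then hyperplanes orthogonal to $\omega$ and spaced $h^2$ apart cut $F\cap I$ into $O(1/h)$ plates. We call these the plates \emph{with normal $\omega$}.

\begin{lemma}\label{lem:plates}
Let $\mu$ be $(V_0,t)$-spread with $\dim\mu\geq s$. For every sufficiently large $b$ and every $\eta>0$ there is $\delta>0$ such that $\mu$ is exhausted by sets $F$ satisfying:
\begin{itemize}
\item[(a)] $\mu(F\cap B(x,r))\leq C_Fr^{s-\eta}$ for all $x$ and $0<r\leq1$;
\item[(b)] $\cN(A,r)\leq C_Fr^{-\eta}(r'/r)^t$ for every $(V_0,\delta,r)$-slice $A\subset F$ of diameter at most $r'$, where $0<r\leq\min\{1,r'\}$;
\item[(c)] for all large $N$, the set $A(P)$ is $t$-admissible for every plate $P$ of $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Property (a) follows from Egorov's theorem, and (b) is Lemma \ref{lem:pieces}. All three properties pass to subsets of $F$ and to smaller $\delta$, so we may treat (c) on its own.

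Apply Definition \ref{def:thin} to both families with accuracy $\eta_0=\sigma^2/(20d)$, and let $Z$ be the union of the two resulting sets. These data do not depend on $b$ or $\eta$. The measure $\mu$ is exhausted by sets $F$ on which $|Z_x\cap[0,v]|\leq3\eta_0v+C_F$ for all $v$. Say that $x$ is \emph{clean at $j$} if
\[
|Z_x\cap[j\log b,(j+1)\log b]|\leq\frac{\sigma}{2d}\log b.
\]
A point of $F$ fails to be clean for at most $\frac35\sigma N+O_F(1)$ indices $j\in[N,2N)$, and this is at most $\sigma N$ for large $N$.

Let $P$ be a plate and $J\in\cD_j$ with $N\leq j<2N$. Declare a child of $J$ regular if it contains a point of $P$ that is clean at $j$. Condition (2) of Definition \ref{def:adm} holds by the previous paragraph. The set $P\cap J$ is a $(V_0,\delta,b^{-j-1})$-slice, so for small $\delta$, (T2) bounds the number of regular children by $Cb^{t+\eta_0+\sigma/2}$.

For $u\in\cU_e$, the component of $u$ orthogonal to $V_0$ has length at least $d^{-1/2}$. Hence
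\[
|\pi_{V_0+\R u}\,x|\leq(1+\sqrt d)|\pi_{V_0}x|+\sqrt d\,|u\cdot x|\qquad\text{for all }x\in\R^d.
\]
So the part of $P\cap J$ in the children that meet a given slab with normal $u$ is a $(V_0+\R u,O(\delta),O(b^{-j-1}))$-slice. For small $\delta$, (T2) shows that at most $Cb^{t-\gamma+\eta_0+\sigma/2}$ of these children are regular. As $C$ is independent of $b$, condition (1) holds once $b$ is large.
\end{proof}

We always choose the parameters in the following order: first $b$; then $c$ from Proposition \ref{prop:fup}; then $\eta$, a small multiple of $c$; then $\delta$; and last the sets $F$. By (b), $\#A(P)\leq h^{-t-c}$ for large $N$, so Proposition \ref{prop:fup} applies to plates. We write $X\lessapprox Y$ if $X\leq Ch^{-C'\eta}Y$ for all large $N$, where $C'$ is an absolute constant and $C$ depends only on the data chosen above.

For a plate $P$ belonging to a measure $\mu$, put
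\[
\|f\|_P^2=\sum_{J\in\cD_{2N}}\Big|\int_{P\cap J}f\,d\mu\Big|^2.
\]

\begin{lemma}\label{lem:core}
For $i=1,2$ let $P_i\subset I_i$ be a plate of a set given by Lemma \ref{lem:plates} for a measure $\mu_i$ with exponent $t_i$. There are Borel functions $X_k$ on $P_1$ and $Y_k$ on $P_2$, bounded by $1$, and summable numbers $a_k\geq0$ depending only on $b$ and $d$, such that
\[
\Big|\int_{P_1}\int_{P_2}e^{i\xi(x-x_{I_1})\cdot(y-x_{I_2})}f(x)g(y)\,d\mu_2\,d\mu_1\Big|\leq Ch^{c-\frac{t_1+t_2}2}\sum_ka_k\|fX_k\|_{P_1}\|gY_k\|_{P_2}
\]
for all integrable $f,g$ and all $h^{-3}\leq|\xi|\leq2b^3h^{-3}$, provided $N$ is large.
\end{lemma}

\begin{proof}
Let $\bar x$ be the minimal corner of the cube of $\cD_{2N}$ containing $x$. Then
\[
(x-x_{I_1})\cdot(y-x_{I_2})=(\bar x-x_{I_1})\cdot(\bar y-x_{I_2})+h^3X(x)\cdot Y(y),
\]
where
\[
X(x)=\Big(\frac{x-\bar x}{h^2},\frac{x-x_{I_1}}h\Big),\qquad Y(y)=\Big(\frac{\bar y-x_{I_2}}h,\frac{y-\bar y}{h^2}\Big)
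\]
take values in $[0,1]^{2d}$. Expand $e^{i\xi h^3X\cdot Y}$ as a power series over multi-indices $k$. Put $X_k=X^k$, $Y_k=Y^k$ and $a_k=(2b^3)^{|k|}/k!$. Each term is a bilinear form given by the matrix of Proposition \ref{prop:fup} for the sets $A(P_1)$, $A(P_2)$ and the frequency $\xi h^2$.
\end{proof}

\begin{lemma}\label{lem:L2}
Let $V_0=\R\theta$, let $P$ be a plate of a set given by Lemma \ref{lem:plates}, and let $X,\varphi$ be Borel functions on $P$ with $|X|\leq1$ and $\varphi$ real. Suppose that each set $\{x\in P:|\varphi(x)-p|\leq h^3\}$ is a $(\R\theta,\delta,O(h^3))$-slice. Then
\[
\int_{|\xi|\leq2b^3h^{-3}}\|e^{i\xi\varphi}X\|_P^2\,d\xi\lessapprox h^{3s-t-3}\mu(P).
\]
\end{lemma}

\begin{proof}
Majorise the range of integration by a Gaussian of width $h^{-3}$ and expand the square. The contribution of one cube $J\in\cD_{2N}$ is then at most
\[
Ch^{-3}\mu(P\cap J)\sup_p\mu\{x\in P\cap J:|\varphi(x)-p|\leq h^3\}.
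\]
By (b), the last set is covered by $\lessapprox h^{-t}$ balls of radius $h^3$. By (a), its measure is $\lessapprox h^{3s-t}$.
\end{proof}

Finally we fix a Littlewood--Paley decomposition. Let $\zeta$ be a smooth even function with $1_{[-1,1]}\leq\zeta\leq1_{[-2,2]}$, and define $\psi_N$ by
\[
\widehat{\psi_N}(\xi)=\zeta(b^{-3N-3}\xi)-\zeta(b^{-3N}\xi).
\]
Then $\widehat{\psi_N}$ is supported in $h^{-3}\leq|\xi|\leq2b^3h^{-3}$, and $\psi_N(\tau)=h^{-3}\psi_0(\tau/h^3)$. In particular,
\begin{equation}\label{eq:tail}
|\psi_N(\tau)|\leq Ch(1+|\tau|)^{-1}\qquad\text{for }|\tau|\geq h^2.
\end{equation}

\subsection{A criterion for intervals}

\begin{prop}\label{prop:crit}
Let $\dim\mu\geq s>1$. Suppose that $\mu$ is $(\R\theta,s-1)$-spread for some $\theta\in S(\spt\mu)$ and some choice of $e$ and $\gamma$. Then the conclusion of Theorem \ref{thm:main}(1) holds.
\end{prop}

\begin{proof}
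Put $t=s-1$ and choose $b,c,\eta,\delta$ as above. Since $\theta\in S(\spt\mu)$, there are closed balls $B_1,B_2$ centred in $\spt\mu$, with disjoint doubles, such that
\[
\Big|\frac{x-y}{|x-y|}-\theta\Big|\leq\delta\qquad\text{for }x\in2B_1,\ y\in2B_2.
\]
Choose $F$ from Lemma \ref{lem:plates} so that both sets $F_i=F\cap B_i$ have positive measure. Let $\Phi(x,y)=|x-y|^2/2$, and let $\Lambda$ be the image of $\mu|_{F_1}\times\mu|_{F_2}$ under $\Phi$. We claim that
\begin{equation}\label{eq:goal}
\|\Lambda*\psi_N\|_\infty\lessapprox h^c.
\end{equation}

The identity $\Phi(x,y)-\Phi(x',y)=(x-x')\cdot(\frac{x+x'}2-y)$ shows that, for $y\in2B_2$ and $p\in\R$,
\begin{equation}\label{eq:annulus}
\{x\in2B_1:|\Phi(x,y)-p|\leq r\}\quad\text{is a }(\R\theta,\delta,O(r))\text{-slice.}
\end{equation}
The same holds with the two variables interchanged.

Fix $p\in\R$. For each pair of cubes $I_1,I_2\in\cD_N$ meeting $F_1,F_2$ respectively, put $z=x_{I_1}-x_{I_2}$, and cut $F_1\cap I_1$ and $F_2\cap I_2$ into plates with normal $z/|z|$. This partitions $F_1\times F_2$ into products $P_1\times P_2$. Call such a product \emph{relevant} if $|\Phi-p|\leq h^2$ somewhere on it. By \eqref{eq:tail}, the other products together contribute $O(h)$ to $\Lambda*\psi_N(p)$.

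We first count the relevant products. The set $F_2$ is a union of $O(1/h)$ slices of thickness $h$, so by (b) there are $\lessapprox h^{-t-1}$ choices of $I_2$. Given $I_2$, the cube $I_1$ must meet $\{x\in F_1:|\Phi(x,x_{I_2})-p|\leq Ch\}$. By \eqref{eq:annulus} and (b), this leaves $\lessapprox h^{-t}$ choices. On $I_1\times I_2$ we have
\[
\Phi(x,y)=\tfrac12|z|^2+z\cdot(x-x_{I_1})-z\cdot(y-x_{I_2})+O(h^2),
\]
so each of the $O(1/h)$ plates $P_1$ has $O(1)$ relevant partners $P_2$. In total there are $\lessapprox h^{-2t-2}$ relevant products.

By Fourier inversion, one product contributes at most
\[
\int_{h^{-3}\leq|\xi|\leq2b^3h^{-3}}\Big|\int_{P_1}\int_{P_2}e^{-i\xi\Phi(x,y)}\,d\mu(y)\,d\mu(x)\Big|\,d\xi.
\]
We use the exact identity
\[
\Phi(x,y)=\Phi(x,x_{I_2})+\Phi(x_{I_1},y)-\Phi(x_{I_1},x_{I_2})-(x-x_{I_1})\cdot(y-x_{I_2}).
\]
Apply Lemma \ref{lem:core} with $f=e^{-i\xi\Phi(\cdot,x_{I_2})}$ and $g=e^{-i\xi\Phi(x_{I_1},\cdot)}$, then the Cauchy--Schwarz inequality in $\xi$, and then Lemma \ref{lem:L2}, whose hypothesis is \eqref{eq:annulus}. By (a) and (b) we have $\mu(P_i)\lessapprox h^{2s-t}$. So the contribution is
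\[
\lessapprox h^{c-t}\cdot h^{3s-t-3}\cdot h^{2s-t}.
\]
Multiplying by the number of relevant products gives $h^{c+5(s-t-1)}=h^c$, uniformly in $p$. This proves \eqref{eq:goal}.

Since $\eta$ is a small multiple of $c$, we have $\|\Lambda*\psi_N\|_\infty\leq Cb^{-cN/2}$. By Bernstein's inequality, the derivative of $\Lambda*\psi_N$ is bounded by $Cb^{3N-cN/2}$. Summing over $N$ shows that $\Lambda$ has a density which is H\"older continuous with exponent $c/6$. The measure $\Lambda$ is non-zero and supported away from $0$, so the change of variable $p\mapsto\sqrt{2p}$ gives a non-zero H\"older continuous density for the distances. This density is positive on some interval, and it vanishes outside the compact set $D(\spt\mu)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:proj}}
Let $s=\dim\mu$. The function $\theta\mapsto E(\R\theta)$ is bounded and lower semicontinuous on the non-empty compact set $S=S(\spt\mu)$. Its points of continuity relative to $S$ therefore form a dense $G_\delta$ subset of $S$. Let $\theta$ be such a point and put $\kappa=E(\R\theta)\leq\min\{1,s\}$. Suppose for a contradiction that $\kappa<\min\{1,s\}$, and put $t=s-\kappa$.

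By Proposition \ref{prop:HS} and Fubini's theorem, we can fix a measure $\nu$ generating $Q$ such that
\begin{equation}\label{eq:fubini}
\dim\pi_{\R(y-x_0)}\nu=E(\R(y-x_0))\qquad\text{for $\mu\times\mu$ almost every }(x_0,y).
\end{equation}
Take $e$ and $\gamma$ from Lemma \ref{lem:gap}. By Proposition \ref{prop:slice}, $\nu$ is $(\R\theta,t)$-spread and $\mu$ is $(\{0\},s)$-spread. Choose $b$ large enough for both in Lemma \ref{lem:plates}, and let $c$ be the resulting gain. Fix
\[
\kappa<\kappa'<\min\{1,\kappa+c/3\}.
\]
Choose $\eta$ and $\delta$ as before, with $\delta$ so small that $E(\R\omega)<\kappa'$ for all $\omega\in S$ with $|\omega-\theta|\leq\delta$.

As $\theta\in S$, there are a point $x_0\in\spt\mu$ for which \eqref{eq:fubini} holds for almost every $y$, and a closed ball $B$ of positive $\mu$ measure with $x_0\notin2B$, such that the direction of $y-x_0$ is within $\delta$ of $\theta$ for all $y\in2B$. Let $F'\subset B$ be a set of positive measure given by Lemma \ref{lem:plates} for $\mu$. Let $F$ be any set given by that lemma for $\nu$. Write $\Lambda_y$ for the image of $\nu|_F$ under $x\mapsto x\cdot(y-x_0)$. We claim that
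\begin{equation}\label{eq:proj}
\int_{F'}\|\Lambda_y*\psi_N\|_2^2\,d\mu(y)\lessapprox h^{3(\kappa-1)+2c}+h^2.
\end{equation}

Fix $I_2\in\cD_N$ meeting $F'$. The whole set $P_2=F'\cap I_2$ is a plate for $\mu$, because its subspace $V_0$ is trivial. Cut $F\cap I_1$, for every $I_1\in\cD_N$, into plates $P$ with normal parallel to $x_{I_2}-x_0$. Let $\Lambda_{y,P}$ be the part of $\Lambda_y$ coming from $P$. For $x\in I_1$ and $y\in I_2$,
\begin{equation}\label{eq:lin}
x\cdot(y-x_0)=x_{I_1}\cdot(y-x_0)+\varphi(x)+(x-x_{I_1})\cdot(y-x_{I_2}),
\end{equation}
where $\varphi(x)=(x-x_{I_1})\cdot(x_{I_2}-x_0)$. The last term is $O(h^2)$. So for fixed $y\in P_2$ and $p\in\R$, each cube $I_1$ contains $O(1)$ plates whose images come within $h^2$ of $p$. By (b), only $\lessapprox h^{-t}$ cubes contain any such plate. The Cauchy--Schwarz inequality and \eqref{eq:tail} give
\begin{equation}\label{eq:overlap}
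\|\Lambda_y*\psi_N\|_2^2\lessapprox h^{-t}\sum_P\|\Lambda_{y,P}*\psi_N\|_2^2+h^2.
\end{equation}

By (a) we have $\|g\|_{P_2}^2\lessapprox h^{2s}\int_{P_2}|g|^2\,d\mu$. Hence \eqref{eq:lin}, Lemma \ref{lem:core} and duality give, for $\xi$ in the support of $\widehat{\psi_N}$,
\[
\int_{P_2}|\widehat{\Lambda_{y,P}}(\xi)|^2\,d\mu(y)\lessapprox h^{2c-t-s}\,h^{2s}\sum_ka_k\|e^{-i\xi\varphi}X_k\|_P^2.
\]
Integrating in $\xi$ with Lemma \ref{lem:L2} and using Plancherel's theorem,
\[
\int_{P_2}\|\Lambda_{y,P}*\psi_N\|_2^2\,d\mu(y)\lessapprox h^{2c+4s-2t-3}\nu(P).
\]
Sum over $P$, insert this in \eqref{eq:overlap}, and sum over the $\lessapprox h^{-s}$ cubes $I_2$. The resulting exponent is $2c+3(s-t-1)=2c+3(\kappa-1)$, which proves \eqref{eq:proj}.

The $\kappa'$-energy of $\Lambda_y$ is a constant multiple of $\int|\widehat{\Lambda_y}(\xi)|^2|\xi|^{\kappa'-1}\,d\xi$, and so it is at most
\[
C+C\sum_Nb^{-3N(1-\kappa')}\|\Lambda_y*\psi_N\|_2^2.
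\]
By \eqref{eq:proj} and the choice of $\kappa'$, this is finite for almost every $y\in F'$. Letting $F$ run through a sequence that exhausts $\nu$, we get $\dim\pi_{\R(y-x_0)}\nu\geq\kappa'$ for almost every $y\in F'$. This contradicts \eqref{eq:fubini} and the choice of $\delta$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
We may assume $s=\dim\mu>0$. By Theorem \ref{thm:proj}, there is $\theta\in S(\spt\mu)$ with $E(\R\theta)=\kappa:=\min\{1,s\}$.

If $s>1$, then Lemma \ref{lem:gap} and Proposition \ref{prop:slice} show that $\mu$ is $(\R\theta,s-1)$-spread. Proposition \ref{prop:crit} gives (1).

For (2), note that $\mu$ is $(\R\theta,s-\kappa)$-thin. Given $\eta>0$, take $\delta$ from Lemma \ref{lem:pieces}, and choose $B_1,B_2$ as in the proof of Proposition \ref{prop:crit}. Choose $F\subset B_1$ of positive measure satisfying Lemma \ref{lem:pieces} and $\mu(F\cap B(x,r))\leq Cr^{s-\eta}$. Fix $y\in B_2\cap\spt\mu$. By \eqref{eq:annulus}, an annulus of width $r$ around $y$ meets $F$ in a set of measure at most $Cr^{\kappa-2\eta}$. The mass distribution principle gives $\dim D(\spt\mu)\geq\kappa-2\eta$. \qed

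\section{Proof of the result for invariant sets}

We now prove Theorem \ref{thm:mn} by checking Proposition \ref{prop:crit} directly. Assume first that $m<n$. The case $m>n$ is symmetric, and the case $m=n$ is treated at the end.

\subsection{Symbolic coding and approximate squares}
By Kenyon and Peres \cite{KP}, $K$ carries an ergodic invariant measure $\mu$ which is exact dimensional, with
\[
s:=\dim K=\dim\mu=\frac{H_1}{\log m}+\frac{H-H_1}{\log n}.
\]
Here $H$ is the entropy of $\mu$ and $H_1$ is the entropy of its horizontal marginal. Since $s>1$, lines have measure zero. We may therefore identify almost every point $x$ with its sequence of pairs of digits, horizontal in base $m$ and vertical in base $n$. Then $T=T_{m,n}$ is the shift.

Put $a=\log m/\log n$ and $\ell(k)=\lfloor ak\rfloor$. Let $\cR_k$ be the partition determined by the first $k$ horizontal digits and the first $\ell(k)$ vertical digits. These \emph{approximate squares} form a $\frac1m$-regular filtration. For $R\in\cR_k$, let $f_R$ be the increasing diagonal affine map from $[0,1)^2$ onto $R$.

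\subsection{Patterns}
Fix $0<\eta<1$ and put $\epsilon=\eta^2/10$. For large $L$ put $r=m^{-L}$ and $L'=\ell(L)$. Let $\Sigma_L$ be the set of sequences with the following property: every subword of length $j$ among the first $L$ symbols has $\mu$ measure within a factor $r^{-\epsilon/5}$ of $e^{-Hj}$, and its horizontal part has marginal measure within a factor $r^{-\epsilon/5}$ of $e^{-H_1j}$.

Then $\mu(\Sigma_L)\to1$. Indeed, the measure of a word decreases when the word is extended. So it suffices to check a slightly stronger estimate for the subwords whose endpoints lie in a grid of $O_\epsilon(1)$ positions, and this follows from the Shannon--McMillan theorem and stationarity.

For a horizontal word $w$ of length $L'$, define the \emph{pattern} $\cP_w$ as follows. It consists of the $m^{-L}\times n^{-L'}$ rectangles with horizontal word $\mathtt i$ and vertical word $\mathtt j$ such that $\mathtt i$ begins the horizontal part of some element of $\Sigma_L$, and $(w,\mathtt j)$ begins some element of $\Sigma_L$.

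There are at most $r^{-\epsilon/5}e^{H_1j}$ possibilities for the last $j$ digits of $\mathtt i$. Comparing the measure of a word with that of its horizontal part, there are at most $r^{-2\epsilon/5}e^{(H-H_1)j}$ possibilities for the last $j$ digits of $\mathtt j$. Hence, for large $L$ and $r\leq r'\leq2$,
\begin{equation}\label{eq:pattern}
\text{each ball of radius $r'$ meets at most $r^{-\epsilon}(r'/r)^s$ rectangles of $\cP_w$.}
\end{equation}

For $\tau\in[-1/a,1]$, call two rectangles of $\cP_w$ \emph{$\tau$-neighbours} if their centres lie in a common strip of slope $m^\tau$ and width $3nr$. Call a rectangle \emph{$\tau$-heavy} if it has more than $r^{-(s-1)-3\eta}$ $\tau$-neighbours.

Two rectangles whose centres are at distance about $r'$ are $\tau$-neighbours for a set of $\tau$ of measure $O(r/r')$. Summing \eqref{eq:pattern} over dyadic $r'$, the integral over $\tau$ of the number of neighbours of a given rectangle is $O(r^{-(s-1)-\epsilon})$. So for large $L$, the integral of the number of heavy rectangles is at most $r^{-s+2\eta}$. Consequently the set
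\[
\cB_w=\{\tau:\cP_w\text{ has more than }r^{-s+\eta}\text{ $\tau$-heavy rectangles}\}
\]
has Lebesgue measure at most $r^\eta$.

\subsection{Choosing a direction}
Let $w(x)$ be the word formed by the first $L'$ horizontal digits of $x$. The map $(x,\tau)\mapsto(Tx,\tau+1/a\bmod1)$ preserves the product of $\mu$ and Lebesgue measure. By the ergodic theorem, almost every orbit visits the set $\{(x,\tau):\tau\in\cB_{w(x)}\bmod1\}$ with some frequency $\beta_{\eta,L}(x,\tau)$, and the integral of this frequency is at most $m^{-\eta L}$. Therefore $\beta_{\eta,L}\to0$ almost everywhere as $L\to\infty$.

Restrict $\eta$ to the values $\frac12,\frac13,\dots$. Fix $\tau\in[0,1)$ such that this convergence holds for each $\eta$ and $\mu$ almost every $x$. By Egorov's theorem there is a set of positive measure on which, for each $\eta$, the convergence is uniform. Let $\mu'$ be the normalised restriction of $\mu$ to this set, and let $\theta$ be a unit normal to the lines of slope $m^\tau$.

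\begin{lemma}\label{lem:mn}
The measure $\mu'$ is $(\R\theta,s-1)$-thin.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:local}. Fix $\eta$ and let $L$ be large. If $k\geq\ell(k)+L'$, then $R=\cR_k(x)$ determines the word $w_R=w(T^{\ell(k)}x)$. The map $f_R^{-1}$ takes lines of slope $m^\tau$ to lines of slope $m^{\tau_k}$, where
\[
\tau_k=\tau+\ell(k)/a-k\in[-1/a,1].
\]
Let $G(R)$ be the image under $f_R$ of the union of those rectangles of $\cP_{w_R}$ that are not $\tau_k$-heavy. For the finitely many remaining $k$, put $G(R)=\emptyset$.

Suppose that $A\subset G(R)$ lies in a strip of slope $m^\tau$ and width $m^{-k-L}$. Then $f_R^{-1}A$ lies in a strip of slope $m^{\tau_k}$ and width $r$, so the rectangles it meets are all $\tau_k$-neighbours of one another. There are at most $r^{-(s-1)-3\eta}$ of them. This gives condition (i) with $4\eta$ in place of $\eta$.

For (ii), note that $x\in G(\cR_k(x))$ unless $k$ is of one of the following types, where $R=\cR_k(x)$.
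\begin{itemize}
\item[(A)] $k<\ell(k)+L'$, or one of $T^kx$ and $T^{\ell(k)}x$ lies outside $\Sigma_L$.
\item[(B)] $k$ is not of type (A), and $\tau_k\in\cB_{w_R}$.
\item[(C)] $k$ is of neither type, and $f_R^{-1}x$ lies in a $\tau_k$-heavy rectangle of $\cP_{w_R}$.
\end{itemize}
Each integer equals $\ell(k)$ for at most $1+1/a$ values of $k$. So for almost every $x$, types (A) and (B) have upper densities at most $3(1-\mu(\Sigma_L))$ and $2\beta_{\eta,L}(x,\tau)$ respectively. For large $L$, both are less than $\epsilon$ for $\mu'$ almost every $x$.

It remains to show that type (C) almost surely has upper density at most $\eta$. The reason is that there are too few heavy rectangles to carry a measure of dimension $s$. Put $q_k=2$ for type (A), $q_k=s-\eta$ for type (C), and $q_k=s+\epsilon$ otherwise. Given $\cR_k(x)$ and $q_k$, there are at most $nr^{-q_k}$ possibilities for $\cR_{k+L}(x)$.

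For a multiple $M$ of $L$, let $X_M$ be the set of points with at most $\epsilon M$ indices of type (A) and at least $\eta M$ indices of type (C) in $[0,M)$. On $X_M$ the mean of $q_k$ over $[0,M)$ is at most $s+2\epsilon-\eta^2$, and so the same is true of the mean over some residue class modulo $L$. By specifying this class and the values of $q_k$ on it, we cover $X_M$ by at most
\[
O_L(1)\,(3n)^{M/L}m^{(s+2\epsilon-\eta^2)M}\leq O_L(1)\,m^{(s-\eta^2/2)M}
\]
cells of $\cR_M$, provided $L$ is large. Hence $\dim(\limsup X_M)<s$, and this set is $\mu$-null. Thus the bad indices have upper density at most $2\epsilon+\eta$ almost surely, which gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:mn}}
Let $e\perp\theta$ be a unit vector and $\gamma=s-1$. For $u\in\cU_e$ we have $\R\theta+\R u=\R^2$. Every measure is $(\R^2,0)$-thin, since a $(\R^2,\frac12,r)$-slice has diameter at most $2r$. By Lemma \ref{lem:mn}, $\mu'$ is therefore $(\R\theta,s-1)$-spread. Also $S(\spt\mu')=S^1$, because a planar set that omits an open set of directions lies on a Lipschitz graph, whereas $\dim\mu'=s>1$. Proposition \ref{prop:crit} now gives an interval of distances. We may take the compact sets in that proposition inside the open unit square, whose boundary is null, so the interval lies in $D(K)$.

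When $m=n$, use the single pattern consisting of the squares coded by the first $L$ symbols of elements of $\Sigma_L$. It satisfies \eqref{eq:pattern} with $s=H/\log m$. Now $\ell(k)=k$ and $\tau_k=\tau$. The restriction $k\geq\ell(k)+L'$ is dropped, as no word $w$ is needed, and the rest of the proof is unchanged. \qed

\section{Prospects}

\subsection{General sets}
We have not proved Conjecture \ref{conj} for general sets. Our argument needs a single direction in which all slices are thin, with branching at most scales. A general set can branch in long bursts, as in Falconer's lattice examples, and then the complementary scales paired in Section \ref{sec:fup} may never branch together. The same can happen for sets with equal Hausdorff and packing dimension, which form a natural next case.

\subsection{Pinned distances and higher dimensional tori}
The proof of \eqref{eq:goal} uses an $L^2$ estimate in both variables, so it does not give intervals in pinned distance sets. It would be interesting to know which CP-chains have that stronger property.

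One can also ask whether Theorem \ref{thm:mn} holds, with threshold $1$, for closed invariant sets of diagonal endomorphisms of the $d$-torus. Proposition \ref{prop:crit} is available there. What is missing is a substitute for Lemma \ref{lem:gap} and Theorem \ref{thm:proj} when the scenery is not known to converge.

\end{document}
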